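\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,hyperref}
\numberwithin{equation}{section}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{crl}[thrm]{Corollary}
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{defn}[thrm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thrm]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spl}{\mathfrak{sp}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ot}{\otimes}
\newcommand{\tu}{\tilde u}
\newcommand{\tv}{\tilde v}
\newcommand{\ta}{\tilde a}
\newcommand{\tga}{\widetilde\gamma}
\newcommand{\La}{\Lambda}
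\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[One exchange relation for open spin chains]{One exchange relation for the nested Bethe ansatz\\ of orthogonal and symplectic open spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Gerrard and Regelskis on the Bethe vectors of open $\so_{2n}$- and $\spl_{2n}$-symmetric spin chains with diagonal boundaries. Every step of the nesting, including those of the residual $\gl_n$-chain, follows from one exchange relation, obtained by projecting the reflection equation onto a corner. We also prove that the limit defining the orthogonal Bethe vector exists.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The algebraic Bethe ansatz builds eigenvectors of a transfer matrix by applying creation operators to a vacuum vector. Moving the transfer matrix past these operators produces one wanted term and many unwanted ones. Most of the labour goes into showing that the latter cancel on solutions of the Bethe equations. In higher rank the procedure is repeated along a chain of subalgebras \cite{KuRs}. Sklyanin \cite{Sk} adapted the method to open chains, and the $\gl_n$-symmetric open chains were solved in \cite{DVGR,BeRa}.

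For orthogonal and symplectic closed chains, Reshetikhin \cite{Rs} and De Vega and Karowski \cite{DVK} cut the monodromy matrix into four blocks and so reduced the problem to $\gl_n$. Open chains made of vector representations were treated in \cite{LSY,GoPa}. Gerrard and Regelskis \cite{GeRe} (see also \cite{Ge1}) obtained eigenvectors, eigenvalues and Bethe equations for open chains with fused bulk representations and a family of diagonal boundaries. They compute exchange relations separately for the $\gl_n$-chain and for the twisted Yangian, first for one excitation and then for many, and collect the unwanted terms. In the orthogonal case these terms must also be followed through a singular limit. Later work \cite{Re,Ge2,LPR} concerns other boundaries or closed chains, and we know of no other proof of their theorems in this generality.

Here we prove the two main theorems of \cite{GeRe}, for the same vectors, eigenvalues and Bethe equations. They are Theorems \ref{T:sp} and \ref{T:so} below. The proof rests on the identity
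\[
\tau(v)\,\beta=\beta\,\tau'(v)-\tr\Big(S(v)\,\frac{Y(v)-Y(\tv)}{v-\tv}\Big),
\]
which has the same form and the same proof for $\gl_N$, $\so_{2n}$ and $\spl_{2n}$, with any number of excitations. Here $S$ is the monodromy matrix, $\tau$ and $\tau'$ are the transfer matrices before and after one step of nesting, $\beta$ is the creation operator, and $v\mapsto\tv$ is a reflection. The term with $Y(v)$ comes from the upper left corner of the reflection equation. The term with $Y(\tv)$ comes from the same corner for the crossed matrix, so no exchange relation for the $D$ block is derived, even for $\gl_n$. The difference quotient is determined by its residues, and these factor through those of $\tau'$. All the unwanted terms are thus given by one partial fraction expansion. The orthogonal limit then has to be examined only in rank one.

Several ingredients are borrowed. Treating the $B$ block as a covector, removing $D$ at the top level by the symmetry relation, and expressing unwanted terms as residues are ideas from \cite{GMR,GeRe}. The view of a reflection matrix as a crossing-symmetric two-particle amplitude is that of Ghoshal and Zamolodchikov \cite{GhZa}; for the passage between the reflection equation and its dual see \cite{Sk,Vl}. Closest in method is \cite{Ge2}, where a block Gauss decomposition gives the wanted term for closed chains, while unwanted terms and open chains are left aside. Our contribution is the explicit Gauss factor (Lemma \ref{L:F}), its residue (Lemma \ref{L:AB}), and their combination with crossing (Proposition \ref{P:main}). Beyond the relations defining the model, we quote only the Yang--Baxter equation and Sklyanin's dressing of solutions of the reflection equation.

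As in \cite{GeRe}, ``eigenvector'' means a solution of the eigenvalue equation; non-vanishing is not asserted. The regularity conditions on Bethe roots that are tacit there are written out in Section \ref{sec:chain}. References to \cite{GeRe} are to the arXiv version of September 2019.

Section 2 fixes notation and discusses crossing and vacuum weights. Section 3 proves the exchange relation. Section 4 applies it to the $\gl_n$-chain, and Section 5 to the symplectic and orthogonal chains.

\section{Preliminaries and definitions}

\subsection{Matrix operators}

We treat $\gl_N$, $\so_N$ and $\spl_N$ together, setting $\chi=0,1,-1$ respectively. In the last two cases $N=2n$, with $n\ge2$ for $\so_N$. In Sections 2 and 3 the lower sign in $\pm$ and $\mp$ belongs to $\spl_N$ and the upper sign to the other two cases.

Give $V=\C^N$ the form $\langle e_i,e_j\rangle=\theta_i\delta_{j\bar\imath}$, where $\bar\imath=N+1-i$, and $\theta_i=1$ except that $\theta_i=-1$ for $\spl_N$ and $i\le n$. Let $X^t$ be the adjoint of $X$ for this form, let $P$ be the flip of $V\ot V$, and let $Q=P^{t_1}=P^{t_2}$. If $\langle e^i,e_j\rangle=\delta_{ij}$, then
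\[
Q(x\ot y)=\langle x,y\rangle\sum_j e^j\ot e_j,\qquad PQ=\pm Q,\qquad X_1Q=X_2^tQ .
\]
Put $c=N/2-\chi$, $u^*=c-u$ and
\[
r(u)=1-\frac Pu,\qquad R(u)=r(u)+\frac{\chi^2Q}{u-c},\qquad \bar R(u)=R^t(c-u),
\]
where $t$ acts on one tensor factor. Thus $\bar R=R$ if $\chi\ne0$, and $\bar R(u)=1+Q/(u-c)$ if $\chi=0$. The matrix $R$ satisfies $R(u)R(-u)=1-u^{-2}$ and the Yang--Baxter equation \cite{ZaZa,KuSk}
\[
R_{12}(u)R_{13}(u+v)R_{23}(v)=R_{23}(v)R_{13}(u+v)R_{12}(u).
\]

A \emph{site} is a copy $V_a$ of $V$ with a parameter $z_a$ and a \emph{kind}, plain or dual. For $\chi\neq0$ the two kinds count as equal. With $x=z_a-z_b$, set
\[
\cR_{ab}=\mp\frac{x}{x\pm1}R_{ab}(x)\ \text{ for equal kinds},\qquad
\cR_{ab}=-\bar R_{ab}(x)\ \text{ otherwise}.
\]
Then $\cR_{ab}\cR_{ba}=1$, and the Yang--Baxter equation and its partial transposes give $\cR_{ab}\cR_{ad}\cR_{bd}=\cR_{bd}\cR_{ad}\cR_{ab}$.

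Label the matrix space by $0$. For an ordered set of sites, let $T(v)$ be the ordered product of the matrices $R_{a0}(z_a+v)$ for plain sites and $\bar R_{a0}(z_a+v)$ for dual sites. If $a$ immediately precedes $b$, then $\cR_{ab}$ intertwines $T(v)$ with the product in which $a$ and $b$ are exchanged. For generic parameters \emph{we use these maps to identify all orderings of the sites}. The two relations for $\cR$ make the identification consistent.

\subsection{Reflection matrices and crossing}

Let $M$ be a finite-dimensional space and let $S(u)\in\End(V\ot M)$ be rational in $u$. Define its \emph{transfer matrix} $\tau$ and its \emph{crossed matrix} $S^*$ by
\begin{equation}\label{cross}
\tau(u)=\frac{\tr S(u)}{2u-2c},\qquad
\Big(1+\frac{\chi}{u-u^*}\Big)S^*(u^*)=-S^t(u)+\frac{\chi\,S(u)}{u-u^*}-\tau(u).
\end{equation}
For $\chi=0$ this gives $\tr S^*(u^*)=-2u\,\tau(u)$ and $S^{**}=S$.

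\begin{defn}
We call $S$ a reflection matrix if
\begin{equation}\label{RE}
R(u-v)S_1(u)R(u+v)S_2(v)=S_2(v)R(u+v)S_1(u)R(u-v)
\end{equation}
and, when $\chi\ne0$, also $S^*=S$.
\end{defn}

For $\chi=0$ the entries of \eqref{RE} are
\begin{multline}\label{entries}
[s_{ij}(u),s_{kl}(v)]=\frac{s_{kj}(u)s_{il}(v)-s_{kj}(v)s_{il}(u)}{u-v}\\
+\frac{\delta_{kj}(S(u)S(v))_{il}-\delta_{il}(S(v)S(u))_{kj}}{u+v}
-\frac{\delta_{ij}[S(u),S(v)]_{kl}}{u^2-v^2}.
\end{multline}

To a matrix $X$ we attach the covector $\bX_{12}(x\ot y)=\langle x,Xy\rangle$. The covector of $UXZ$ is $\bX_{12}U^t_1Z_2$ when the entries of $U$ commute with those of $X$. We place $\bS_{12}(u)$ on a \emph{pair} of sites: site $1$ is dual with parameter $u^*$, and site $2$ is plain with parameter $u$. For this pair $T(v)$ equals
\[
T_{12}(v)=R^t_{10}(u-v)R_{20}(u+v),
\]
and \eqref{RE} becomes
\begin{equation}\label{REcov}
\bS_{12}(u)\,T_{12}(v)\,S_0(v)=S_0(v)\,\bS_{12}(u)\,T_{12}(-v).
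\end{equation}

\begin{lemma}\label{L:cross}
Under the identification of orderings, $\bS_{12}(u)=\bS^*_{21}(u^*)$, and \eqref{RE} is equivalent to $\bS_{12}(u)\bS_{34}(v)=\bS_{34}(v)\bS_{12}(u)$. If $S$ is a reflection matrix, so is $S^*$.
\end{lemma}

\begin{proof}
The covectors $\bX_{21}=\bX_{12}P$ and $\bX_{12}Q$ belong to the matrices $\pm X^t$ and $\tr X\cdot1$. Hence $\bS^*_{21}(u^*)=\bS_{12}(u)\cR_{21}$ is \eqref{cross}, term by term. Writing $S_0(v)$ in \eqref{REcov} as a covector too, we get
\[
\bS_{12}(u)\bS_{34}(v)\,\cR_{32}\cR_{31}=\bS_{34}(v)\bS_{12}(u)\,\cR_{14}\cR_{24},
\]
the normalising scalars being the same on both sides. This is the second claim, written in the order $3124$. The last claim follows from the first two, since reversing all kinds does not change $\cR$.
\end{proof}

\subsection{Vacuum weights}

Let $\omega_i$ be the weight of $e_i$, so that $\omega_{\bar\imath}=-\omega_i$ if $\chi\ne0$. A matrix $X(u)$ of operators on $M$ is \emph{graded}, with \emph{vacuum} $\eta$, if the following hold. The space $M$ is a sum of weight spaces, and $x_{ij}(u)$ adds $\omega_j-\omega_i$ to weights. The vector $\eta$ spans its weight space, and all other weights arise from its weight by adding terms $\omega_j-\omega_i$ with $i<j$. Then $x_{ij}(u)\eta=0$ for $i>j$, and $x_{ii}(u)\eta=\gamma_i(u)\eta$. Put $n=N$ if $\chi=0$. Following \cite{MoRa}, we use the \emph{vacuum weights}
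\[
\tga_i(u)=(2u-i+1)\gamma_i(u)+\sum_{j<i}\gamma_j(u),\qquad 1\le i\le n .
\]

Suppose that $R(u-v)T_1(u)T_2(v)=T_2(v)T_1(u)R(u-v)$, that $T'(u)$ is a scalar multiple of $T(-u)^{-1}$, and that $K(u)$ solves \eqref{RE} on another space. Then $TKT'$ solves \eqref{RE} \cite[Proposition 2]{Sk}. The next formula is known \cite{BeRa,GRW}; we include a short proof.

\begin{lemma}\label{L:wt}
If $T$, $T'$ and $K$ are graded, with diagonal vacuum eigenvalues $\lambda_i$, $\lambda_i'$ and $\mu_i$, then $TKT'$ is graded and $\tga_i=\lambda_i\lambda'_i\,\widetilde\mu_i$.
\end{lemma}

\begin{proof}
Grade the tensor product by total weight. For $i,a\le n$ let $H_{ia}$ and $H'_{ia}$ be the vacuum eigenvalues of $t_{ia}t'_{ai}$ and $t'_{ai}t_{ia}$. By the grading, $\gamma=H\mu$, the matrix $H$ is lower triangular with diagonal $\lambda_i\lambda_i'$, and $H'$ is upper triangular. Apply the entry of $T_1R(2u)T'_2=T'_2R(2u)T_1$ in row $(i,a)$ and column $(a,i)$ to the vacuum. The terms with $Q$ are multiples of $t_{i\bar a}t'_{\bar ai}$ and $t'_{a\bar\imath}t_{\bar\imath a}$, and vanish. We get $HE=EH'$, where $E=1-J/2u$ and all entries of $J$ equal $1$.

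Write $\tga=\Delta\gamma$. The matrix $\Delta$ is lower triangular with row sums $2u$, so $\Delta E=\Delta-J$ is upper triangular and invertible. Therefore $\Delta H\Delta^{-1}=(\Delta E)H'(\Delta E)^{-1}$ is both lower and upper triangular, and equals $\mathrm{diag}(\lambda_i\lambda'_i)$.
\end{proof}

\subsection{Block decomposition}\label{sec:block}

Take $k=n$ if $\chi\ne0$, and any $1\le k<N$ if $\chi=0$. Let $\pi$ be the coordinate projection onto the span of $e_1,\dots,e_k$, and put
\[
S=\begin{pmatrix}A&B\\C&D\end{pmatrix},\qquad A=\pi S\pi,\qquad \tu=k-\chi-u .
\]
For $S^*$ we use $N-k$ in place of $k$, so that $\pi^*=1-\pi^t$ and $A^*=\pi^*S^*\pi^*$. Take the trace of this corner of \eqref{cross} and substitute $\tr D=(2u-2c)\tau-\tr A$. After cancelling the factor $1+\chi/(u-u^*)$ we find
\begin{equation}\label{tau}
\tau(u)=\frac{\tr A(u)-\tr A^*(u^*)}{u-\tu}.
\end{equation}

For a graded reflection matrix, let $M^0$ be the sum of the weight spaces in which the coefficients of $\omega_1,\dots,\omega_k$ have maximal sum. It is killed by $C$ and preserved by $A$ and $D$. Every factor of \eqref{RE} preserves $\pi V\ot\pi V\ot M^0$, where $R=r$. So $A$ is a $\gl_k$ reflection matrix on $M^0$. Likewise $A^*$ is a $\gl_{N-k}$ reflection matrix on $M^0$.

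\section{The exchange relation}

\subsection{Creation operator and nested transfer matrix}

Let $S$ be a reflection matrix and let $u_1,\dots,u_m$ be generic. For each $u_i$ take a pair of sites $\ta_i,a_i$, and let $U$ be the tensor product of all $2m$ sites. Let $W\subset U$ be the product of the subspaces $\pi^tV$ at the dual sites $\ta_i$ and $(1-\pi)V$ at the plain sites $a_i$. The maps $\cR$ preserve $W$, since every $Q$ occurring in them vanishes on it. Put
\[
\bS=\bS_{\ta_1a_1}(u_1)\cdots\bS_{\ta_ma_m}(u_m),\qquad \beta=\bS|_W:\ W\ot M\to M .
\]
By Lemma \ref{L:cross}, the \emph{creation operator} $\beta$ does not depend on the order of the pairs.

On $W$ each factor of $T(v)$ is block lower triangular in the matrix space. So $L(v)=\pi T(v)\pi|_W$ is the product of the upper left blocks. These preserve $W$. For a plain site with $\chi=0$ the block is $1$. For every other site, with $x=z_a+v$ and $Q_+=\pi Q\pi$, it is
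\begin{equation}\label{Lblock}
1+\frac{Q_+}{x-c},\qquad\text{with inverse}\qquad 1-\frac{Q_+}{x-c+k}.
\end{equation}
Here $Q_+$ is the operator $Q$ of $\gl_k$.

A star will denote the same constructions applied to $S^*$, $N-k$ and the $u_i^*$, on the same sites with their kinds reversed. By Lemma \ref{L:cross} this leaves $W$, $\bS$ and $\beta$ unchanged. For $\chi\ne0$ it changes nothing at all. In analogy with \eqref{tau}, define operators on $W\ot M$ by
\[
A'(v)=L(v)A(v)L(-v)^{-1},\qquad
\tau'(v)=\frac{\tr A'(v)-\tr A^{*\prime}(v^*)}{v-\tv}.
\]

\subsection{The Gauss factor}

Let $\fn$ be the space of matrices $F=(1-\pi)F\pi$, subject to $F^t=-F$ if $\chi\ne0$.

\begin{lemma}\label{L:F}
On $W$ we have $T(-v)\pi=(\pi+F(v))L(-v)$ with $F(v)\in\fn\ot\Hom(W,U)$. The function $F(v)$ vanishes at infinity, its only poles are simple poles at the $u_i$ and $\tu_i$, and $F^*(v^*)=-F(\tv)^t$.
\end{lemma}

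\begin{proof}
Start from $F=0$ and add the sites one at a time on the left. We claim that each step replaces $F$ by
\begin{equation}\label{rec}
F+\frac{(1-\pi)\big(\Omega+[\Omega,F]\big)\pi}{v-\zeta}.
\end{equation}
Here $\zeta=u_i$ for the site $a_i$ and $\zeta=\tu_i$ for $\ta_i$. The operator $\Omega$ is $P-Q$ if $\chi\ne0$. If $\chi=0$ it is $P$ for a plain site and $-Q$ for a dual site.

Let $\chi\ne0$, $x=z_a-v$ and $Q_-=(1-\pi)Q\pi$. On $W$, the upper block of $R(x)(\pi+F)$ is \eqref{Lblock} and its lower block is
\[
-\frac Px+\frac{Q_-}{x-c}+\Big(1-\frac Px\Big)F .
\]
Multiply this on the right by the inverse in \eqref{Lblock}, and use
\[
k-c=\chi,\qquad Q_-Q_+=kQ_-,\qquad PQ_+=\chi Q_-,\qquad PFQ_+=-\chi FQ_+ .
\]
The last equality holds because $F^t=-F$. The result is $F-(P-Q_-+PF+FQ_+)/x$, which is \eqref{rec}. For $\chi=0$ omit the terms with $Q$ (plain site) or with $P$ (dual site). In the second case the final denominator is $x-c+k=\tu_i-v$.

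The map $X\mapsto-X^t$ of the matrix space respects the bracket in \eqref{rec} and sends $\Omega$ to $\Omega^*$. Also $v^*-\zeta^*=\tv-\zeta$, where $\zeta^*$ is the pole of the same site in the starred construction. So this map carries the recursion for $F(\tv)$ to that for $F^*(v^*)$. For $\chi\ne0$ this shows that $F^t=-F$ is preserved, which completes the induction. All the claims now follow from \eqref{rec}.
\end{proof}

\subsection{The AB relation and its residue}

Put $Y(v)=\bS F(v)$. Define a bijection $\iota:V\ot V\to\End V$ by $\iota(x\ot y)=y\langle x,\cdot\,\rangle$, so that $\tr(X\iota(w))=\bX(w)$.

\begin{lemma}\label{L:AB}
We have
\begin{equation}\label{AB}
\beta A'(v)=\pi S(v)\,\bS\,(\pi+F(v))=A(v)\beta+\pi S(v)Y(v).
\end{equation}
Suppose that the pair $1,2$, with parameter $u$, comes first, and let a hat mark objects built from the other pairs. Then, with $\iota$ acting on the sites $1,2$,
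\begin{equation}\label{res}
\Res_{v=u}Y(v)=\iota\,\hat\beta\,\Res_{v=u}\tr A'(v).
\end{equation}
\end{lemma}

\begin{proof}
Iterating \eqref{REcov} gives $\bS\,T(v)S(v)=S(v)\,\bS\,T(-v)$. Restrict to $W$, multiply by $\pi$ on both sides and by $L(-v)^{-1}$ on the right. This is \eqref{AB}.

The residues of $T_{12}(-v)$ and $T_{12}(v)$ at $v=u$ are $R^t_{10}(2u)P_{20}$ and $Q_{10}R_{20}(2u)$. Set $Z=\hat\bS\,(\pi+\hat F(u))L_{12}(-u)^{-1}$. From $\pi+F=T_{12}(-v)(\pi+\hat F)L_{12}(-v)^{-1}$ we get
\[
\Res_{v=u}Y(v)=\bS_{12}(u)R^t_{10}(2u)P_{20}\,Z .
\]
From $A'=L_{12}(v)\hat A'L_{12}(-v)^{-1}$, relation \eqref{AB} for the other pairs, and $\pi T_{12}\pi=\pi T_{12}$ on $W$, we get
\[
\hat\beta\Res_{v=u}\tr A'(v)=\tr_0\big(Q_{10}R_{20}(2u)S_0(u)\,Z\big).
\]
Write $R(2u)=\sum R'\ot R''=\sum R''\ot R'$. For $z\ot x\ot y\in V_0\ot V_1\ot V_2$, let $\xi=\sum\langle x,R'S(u)z\rangle R''y$. The operator to the left of $Z$ sends $z\ot x\ot y$ to $\xi$ in the first formula, and to $\sum_je_j\ot e^j\ot\xi$ in the second. Taking $\tr_0$ and applying $\iota$ therefore turns the second expression into the first.
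\end{proof}

\subsection{Action of the transfer matrix}

Let $\beta^{[i]}(v)$ be the restriction to $W$ of $\bS_{\ta_ia_i}(v)\prod_{j\ne i}\bS_{\ta_ja_j}(u_j)$, written in the order in which the $i$th pair comes first. The sites keep their parameters.

\begin{prop}\label{P:main}
For every reflection matrix,
\begin{equation}\label{main}
\tau(v)\beta=\beta\,\tau'(v)-\sum_{i=1}^m\Big(\frac1{v-u_i}-\frac1{v-\tu_i}\Big)\beta^{[i]}(v)\Res_{w=u_i}\tau'(w).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{cross}, $-\tr(S^*(v^*)F^t)=\tr(S(v)F)$ for all $F\in\fn$. Since $Y^*(v^*)=-Y(\tv)^t$, the traces of \eqref{AB} and of its starred version are
\begin{align*}
\beta\tr A'(v)&=\tr A(v)\,\beta+\tr(S(v)Y(v)),\\
\beta\tr A^{*\prime}(v^*)&=\tr A^*(v^*)\,\beta+\tr(S(v)Y(\tv)).
\end{align*}
Subtracting and using \eqref{tau}, we obtain
\[
\tau(v)\beta=\beta\tau'(v)-\tr(S(v)Y^\circ(v)),\qquad Y^\circ(v)=\frac{Y(v)-Y(\tv)}{v-\tv}.
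\]
By Lemma \ref{L:F}, $Y^\circ$ vanishes at infinity and has only simple poles, at the $u_i$ and $\tu_i$. It is also invariant under $v\mapsto\tv$. So \eqref{main} is the partial fraction expansion of $Y^\circ$, once we show that
\begin{equation}\label{resZ}
\Res_{v=u}Y^\circ(v)=\iota\,\hat\beta\Res_{v=u}\tau'(v)
\end{equation}
for the first pair $1,2$. This suffices because any pair may be put first.

The term $Y(v)$ is covered by \eqref{res}. For $Y(\tv)$ apply \eqref{res} to $S^*$, with site $2$ placed before site $1$. Returning to the order $1,2$ gives
\[
-\Res_{v=u}Y(\tv)^t=\iota P\cR_{12}\,\hat\beta\Res_{v=u}\tr A^{*\prime}(v^*).
\]
The operator $\iota P\iota^{-1}$ is $X\mapsto\pm X^t$. On $\iota^{-1}\fn$ we have $Q=0$, and also $P=\mp1$ if $\chi\ne0$, so that $\cR_{12}=\mp1$ there. Hence the invertible map $\iota P\cR_{12}\iota^{-1}$ acts on $\fn$ by $F\mapsto-F^t$. Cancelling it gives $\Res Y(\tv)=\iota\hat\beta\Res\tr A^{*\prime}(v^*)$, and \eqref{resZ} follows.
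\end{proof}

\begin{rmk}\label{R:spec}
In any fixed order of the sites, \eqref{main} is an identity of rational functions. By continuity it holds whenever the $S(u_i)$ and the maps $\cR|_W$ between different pairs are finite, and no denominator of $\tau'(v)$ other than $v-u_i$ vanishes at $v=u_i$.
\end{rmk}

\section{Algebraic Bethe ansatz for a $\gl_n$-chain}

\subsection{One step of nesting}

For a tuple $\bm u=(u_1,\dots,u_m)$ set
\[
\La^\pm(v;\bm u)=\prod_{i=1}^m\frac{(v-u_i\pm1)(v+u_i\pm1)}{(v-u_i)(v+u_i)}.
\]
Let $X$ be a graded $\gl_N$ reflection matrix with blocks $A,B,C,D$ for $k=1$. On $(\C^{N-1})^{\ot m}\ot M^0$ define
\[
X^\flat(v)=\prod_{i=1}^m r_{a_i0}(v+u_i)\cdot\check X(v)\cdot\prod_{i=m}^1r_{a_i0}(v-u_i),\qquad
\check X(v)=D(v+\tfrac12)+\frac{A(v+\frac12)}{2v}.
\]
We apply Section 3 to $X$ with the parameters $u_i+\frac12$. Then $W=(\C^{N-1})^{\ot m}$ and $\beta=B_{a_1}(u_1+\frac12)\cdots B_{a_m}(u_m+\frac12)$.

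\begin{lemma}\label{L:step}
The matrix $X^\flat$ is a graded $\gl_{N-1}$ reflection matrix with vacuum $e_1^{\ot m}\ot\eta$, and it commutes with $A(w)$. Its vacuum weights are $\tga_{i+1}(v+\frac12)$, multiplied by $\La^-(v;\bm u)$ for $i=1$. If $\tau^\flat$ is its transfer matrix, then on $W\ot M^0$
\begin{equation}\label{step}
\tau'(v+\tfrac12)=\frac{\La^+(v;\bm u)}{2v}A(v+\tfrac12)+\tau^\flat(v).
\end{equation}
\end{lemma}

\begin{proof}
The transfer matrix of $\check X$ is $\tau(v+\frac12)-A(v+\frac12)/2v$, so \eqref{cross} gives $\check X^*=A^*$. By Section \ref{sec:block} and Lemma \ref{L:cross}, $\check X$ is a reflection matrix. Its vacuum weights are $\tga_{i+1}(v+\frac12)$ by definition, and Lemma \ref{L:wt} gives those of $X^\flat$. On $M^0$ the $A(w)$ commute with each other by Section \ref{sec:block}, and hence with $D$ by the case $k=l=1$ of \eqref{entries}.

By \eqref{Lblock}, $A'(v+\frac12)=\La^+(v;\bm u)A(v+\frac12)$ and, with $v^*=\frac{N-1}2-v$,
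\[
A^{*\prime}(v^*)=\prod_{i=1}^m r^t_{a_i0}(v-u_i)\cdot\check X^*(v^*)\cdot\prod_{i=m}^1r^t_{a_i0}(v+u_i).
\]
This equals $X^{\flat*}(v^*)$. Indeed, up to a scalar, dressing a matrix with $r_{a0}(v+u)$ and $r_{a0}(v-u)$ multiplies its covector by $\cR_{1a}\cR_{2a}$, where $a$ is plain with parameter $u$. Crossing multiplies it by $\cR_{21}$, and $\cR_{1a}\cR_{2a}\cR_{21}=\cR_{21}\cR_{2a}\cR_{1a}$. The last two factors dress the crossed matrix with $r^t_{a0}(v-u)$ and $r^t_{a0}(v+u)$, up to the same scalar. Thus $\tr A^{*\prime}(v^*)=-2v\,\tau^\flat(v)$, which proves \eqref{step}.
\end{proof}

\subsection{Bethe vectors}

Let $X^{(1)}$ be a graded $\gl_n$ reflection matrix with vacuum weights $\tga^\circ_j$, and choose tuples of roots $\bm u^{(1)},\dots,\bm u^{(n-1)}$. Let $X^{(l+1)}=X^{(l)\flat}$ and $\beta^{(l)}$ be built from $X^{(l)}$ and $\bm u^{(l)}$ as above. Write $\tau^{(l)}$ for the transfer matrix of $X^{(l)}$.

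\begin{defn}\label{D:Phi}
Let $\Phi^{(n)}$ be the vacuum of $X^{(n)}$ and let $\Phi^{(l)}=\beta^{(l)}\Phi^{(l+1)}$. The position of the root $u^{(l)}_i$ is $x_i^{(l)}=u_i^{(l)}+\frac l2$. The roots are admissible if no two of the same level differ by $1$, and each $x_i^{(l)}$ is not a pole of $X^{(1)}$ and occurs only once in the list
\begin{equation}\label{list}
\tfrac n2,\qquad \tfrac q2,\qquad \tfrac q2\pm u^{(q)}_j\qquad(1\le q\le l).
\end{equation}
\end{defn}

In \cite{GeRe} each $r(x)$ in $X^\flat$ is rescaled by $x/(x-1)$, which only multiplies $\Phi^{(l)}$ by a scalar. Put
\begin{equation}\label{Theta}
\Theta_l(v)=\sum_{j=l}^n\frac{\La^-(v-\frac{j-1}2;\bm u^{(j-1)})\,\La^+(v-\frac j2;\bm u^{(j)})\,\tga^\circ_j(v)}{(2v-j)(2v-j+1)},
\end{equation}
where the factor $\La^-$ is omitted for $j=1$ and the factor $\La^+$ for $j=n$.

\begin{thrm}[\cite{BeRa}]\label{T:gl}
If the roots are admissible and $\Theta_1$ has zero residue at every position, then for all $l$
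\begin{equation}\label{eig}
\tau^{(l)}(v-\tfrac{l-1}2)\,\Phi^{(l)}=\Theta_l(v)\,\Phi^{(l)}.
\end{equation}
\end{thrm}

\begin{proof}
For $l=n$ this is the vacuum weight given by Lemma \ref{L:step}. Assume \eqref{eig} for $l+1$. The corner $A$ of $X^{(l)}$ commutes with $X^{(l+1)}$, so it acts on $\Phi^{(l+1)}$ by its vacuum eigenvalue. By \eqref{step}, $\tau'(v-\frac{l-1}2)$ then acts on $\Phi^{(l+1)}$ by $\Theta_l(v)$. So \eqref{main} and Remark \ref{R:spec} give
\begin{multline}\label{off}
\big(\tau^{(l)}(v-\tfrac{l-1}2)-\Theta_l(v)\big)\Phi^{(l)}\\
=-\sum_i\frac{2u_i^{(l)}\,\Res_{w=x_i^{(l)}}\Theta_l(w)}{(v-\frac l2)^2-(u_i^{(l)})^2}\;\beta^{[i]}(v-\tfrac{l-1}2)\,\Phi^{(l+1)}.
\end{multline}
The residues vanish because $\Theta_1-\Theta_l$ is regular at $x_i^{(l)}$.
\end{proof}

\section{Algebraic Bethe ansatz for $\spl_{2n}$- and $\so_{2n}$-chains}

\subsection{The chain and its nested monodromy matrix}\label{sec:chain}

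Now let $\chi\ne0$ and $\ka=n-\chi$, so that $\tu=u^*=\ka-u$. We set the parameter $\rho$ of \cite{GeRe} to zero. Nothing is lost, since it is restored by adding $\rho/2$ to all spectral parameters, roots and inhomogeneities.

The quantum space of \cite{GeRe} is $M=L_1\ot\dots\ot L_\ell\ot\C$. The $L_i$ are irreducible $\so_{2n}$- or $\spl_{2n}$-modules carrying an action of the extended Yangian, and the last factor is a one-dimensional module of the twisted Yangian, given by a diagonal matrix $K(u)=\mathrm{diag}(\mu_j(u))$. The bulk monodromy matrix $\cT(u)$ satisfies the RTT relation, and $\cT(u)\cT^t(u+\ka)$ is a scalar \cite{AMR}. It is graded, the vacuum $\eta$ being the product of the highest vectors. Its diagonal vacuum eigenvalues $\lambda_j(u)$ are the products of those of the $L_i$. The monodromy matrix of the open chain is
\[
S(u)=g(u)\Sigma(u),\qquad \Sigma(u)=\cT(u-\tfrac\ka2)K(u)\cT^t(\tu-\tfrac\ka2).
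\]
The relations of the twisted Yangian \cite[Lemmas 4.1 and 4.3]{GuRe} say that $\Sigma$ satisfies \eqref{RE} and
\[
\Sigma^t(u)=\Big(\sigma(u)-\frac\chi{u-\tu}\Big)\Sigma(\tu)+\frac{\chi\,\Sigma(u)}{u-\tu}-\frac{\tr\Sigma(u)}{2u-2\ka}.
\]
For the types CI and DIII, $\sigma=-1$ and $g=1$. For CII, DI and CD0, let $p\ge q$ be the sizes of the two summands of the fixed subalgebra and let $d=(p-q)/4$. If $d=0$, then $\sigma=1$ and $g=2u-\ka+\chi$. Otherwise $\sigma=1+1/g$ and $g=(u-\ka)(u-d)/(d(2u-n))$. In each case substitution gives
\[
\big((u-\tu)\sigma(u)-\chi\big)g(u)=-(u-\tu+\chi)g(\tu),
\]
which means that $S^*=S$. So $S$ is a graded reflection matrix, with transfer matrix $\tau(v)=\tr S(v)/(2v-2\ka)$. By Lemma \ref{L:wt} its vacuum weights are
\[
\tga_j(v)=g(v)\,\widetilde\mu_j(v)\,\lambda_j(v-\tfrac\ka2)\,\lambda_{2n+1-j}(\tv-\tfrac\ka2).
\]
From here on $S$ may be any graded reflection matrix.

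Choose top-level roots $\bm u^{(n)}=\bm s=(s_1,\dots,s_m)$ and put $u_i=s_i+\frac\ka2$. Order the sites as $\ta_1,\dots,\ta_m,a_1,\dots,a_m$ and identify $W$ with $(\C^n)^{\ot2m}$. In this order, up to the normalising scalars of $\cR$,
\[
\beta=\prod_{i=1}^m\Big(\beta_{\ta_ia_i}(u_i)\prod_{j=i-1}^1r_{a_j\ta_i}(\tu_i-u_j)\Big),\qquad
\beta_{\ta a}(u)(e_i\ot e_j)=B_{n+1-i,j}(u).
\]
This is the creation operator of \cite{GeRe}. For a further tuple $\bm w$, define on $W\ot M^0$
\begin{multline}\label{X1}
X^{(1)}(v)=\prod_{i=1}^m r^t_{\ta_i0}(u_i-v)\prod_{i=1}^m r^t_{a_i0}(w_i-v)\cdot A(v)\\
\times\prod_{i=m}^1r^t_{a_i0}(n-w_i-v)\prod_{i=m}^1r^t_{\ta_i0}(n-u_i-v).
\end{multline}
By Section \ref{sec:block} and Lemma \ref{L:wt}, this is a graded $\gl_n$ reflection matrix with vacuum $e_1^{\ot2m}\ot\eta$. Its vacuum weights are $\tga^\circ_j=\tga_j$ for $j<n$ and $\tga^\circ_n=\Gamma\,\tga_n$, where
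\begin{equation}\label{Gamma}
\Gamma(v)=\prod_{z\in\bm u,\,\bm w}\frac{(v-z+1)(v+z-n+1)}{(v-z)(v+z-n)}.
\end{equation}
For $\bm w=\tilde{\bm u}$ we have $X^{(1)}=A'$, by \eqref{Lblock}. For this $\bm w$, and with $\Theta_1$ as in \eqref{Theta}, set
\begin{equation}\label{La}
\La^{(1)}(v)=(2v-n)\,\Theta_1(v),\qquad \La(v)=\frac{\La^{(1)}(v)-\La^{(1)}(\tv)}{v-\tv}.
\end{equation}

We assume the following throughout. These conditions are tacit in the definitions and residue computations of \cite{GeRe}.
\begin{itemize}
\item[(R1)] The $2m$ numbers $u_i,\tu_i$ are distinct and are not poles of $S$, and no two of them differ by $1$.
\item[(R2)] The roots $\bm u^{(1)},\dots,\bm u^{(n-1)}$ are admissible, where the poles of $X^{(1)}$ are taken to be those of the factors in \eqref{X1} for $\bm w=\tilde{\bm u}$.
\item[(R3)] At each position $x_i^{(l)}$ where a residue of $\La$ is taken below, $\La^{(1)}(v)$ has at most a simple pole and $\La^{(1)}(\tv)$ has none.
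\end{itemize}
By (R2) and (R3), if the residue of $\La$ at such a position vanishes, then so does that of $\Theta_1$. By (R1) and Remark \ref{R:spec}, Proposition \ref{P:main} applies at the top level and gives the following.

\begin{crl}\label{C:top}
If $\tr A'(v)\Phi=\La^{(1)}(v)\Phi$ and $\Res_{v=u_i}\La(v)=0$ for all $i$, then $\tau(v)\beta\Phi=\La(v)\beta\Phi$. \qed
\end{crl}

\subsection{Bethe vectors for the symplectic chain}

Let $\chi=-1$ and $\bm w=\tilde{\bm u}$. Then \eqref{Gamma} telescopes to
\[
\Gamma(v)=\prod_{i=1}^m\frac{(v-u_i+2)(v-\tu_i+2)}{(v-u_i)(v-\tu_i)}.
\]

\begin{thrm}[{\cite[Theorem 5.21]{GeRe}}]\label{T:sp}
Suppose that $\La(v)$ has zero residue at every $x_i^{(l)}$ with $l<n$ and at every $u_i$. Then $\Psi=\beta\Phi^{(1)}$ satisfies $\tau(v)\Psi=\La(v)\Psi$.
\end{thrm}

\begin{proof}
Theorem \ref{T:gl} gives $\tr A'(v)\Phi^{(1)}=\La^{(1)}(v)\Phi^{(1)}$. Apply Corollary \ref{C:top}.
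\end{proof}

\subsection{Bethe vectors for the orthogonal chain}

Let $\chi=1$. Write $\bm p=\bm u^{(n-1)}$ and $y=v-\frac\ka2$, and set
\begin{align*}
f_1(y)&=\tga_{n-1}(v)\,\La^-(y+\tfrac12;\bm u^{(n-2)}),& h_1(y)&=\frac{f_1(y)\La^+(y;\bm p)}{2y+1},\\
f_2(y)&=\tga_n(v),& h_2(y)&=\frac{f_2(y)\La^-(y;\bm p)}{2y-1},
\end{align*}
with $\bm u^{(0)}$ empty. Let
\begin{equation}\label{delta}
\delta_j=1+\frac{h_2(-s_j)}{h_1(-s_j)}.
\end{equation}
The limit below needs one more regularity condition, also tacit in \cite{GeRe}.
\begin{itemize}
\item[(R4)] The $u_j$ and $\tu_j$ are not in the list \eqref{list} for $l=n-1$, and each $\delta_j$ is defined and differs from $1$.
\end{itemize}

\begin{defn}
Let $\Phi^{(l)}_\eps$ be the vectors of Definition \ref{D:Phi} for the matrix \eqref{X1} with $w_j=\tu_j-\delta_j\eps$, where the roots $\bm p$ of level $n-1$ are joined by $m$ extra roots $\xi_j=-s_j-\eps$. The orthogonal Bethe vector is $\Psi=\beta\lim_{\eps\to0}\Phi^{(1)}_\eps$. The functions \eqref{La} are formed with the extra roots included, at $\eps=0$.
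\end{defn}

We abbreviate $\La^\pm_j(\bm s)=\La^\pm(s_j;\bm s\setminus s_j)$, and likewise for other tuples. Note that
\begin{equation}\label{Lares}
\Res_{y=s_j}\La^\pm(y;\bm s)=\pm\frac{2s_j\pm1}{2s_j}\La^\pm_j(\bm s),\qquad \La^\pm(-y;\bm s)=\La^\mp(y;\bm s).
\end{equation}

\begin{thrm}[{\cite[Theorem 5.29]{GeRe}}]\label{T:so}
The limit defining $\Psi$ exists. Suppose that $\La(v)$ has zero residue at every $x_i^{(l)}$ with $l\le n-2$, and that for all $j$
\begin{align}
f_1(p_j)\La^+_j(\bm p)&=f_2(p_j)\La^-_j(\bm p),\label{BE1}\\
f_2(s_j)\La^+_j(\bm s)&=f_1(-s_j)\La^-_j(\bm s).\label{BE2}
\end{align}
Then $\tau(v)\Psi=\La(v)\Psi$.
\end{thrm}

\begin{rmk}
Formulas \eqref{delta}, \eqref{BE1} and \eqref{BE2} become those of \cite{GeRe} on using \eqref{Lares} and $\La^+(y-\frac12;\bm u)\La^-(y+\frac12;\bm u)=1$. The existence of the limit is taken for granted there.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{T:so}]
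\emph{Step 1: the limit exists.} Let $b(v)$ be the upper right entry of the $2\times2$ matrix $X^{(n-1)}(v-\frac{n-2}2)$. These operators commute, by \eqref{entries}. The vector $\Phi^{(n-1)}_\eps$ is their product over the positions of level $n-1$, applied to the vacuum. We claim that this vector is regular at $\eps=0$, and remains so if a factor is omitted.

Give each $j$ its own parameter $\eps_j$ in $w_j$ and $\xi_j$. Near the origin the only possible singularities are simple poles along $\eps_j=0$. Such a pole comes from the factor
\[
r^t_{a_j0}(w_j-v)=1-\frac{Q_{a_j0}}{(1-\delta_j)\eps_j}
\]
inside $b(v)$ at $v=\tu_j-\eps_j$, and we may let this $b$ act first. It is a combination of entries of $X^{(1)}(v)$ with regular coefficients acting on other sites. So it suffices to show that the residue of \eqref{X1} along $\eps_j=0$ kills $\C^n\ot e_1^{\ot2m}\ot\eta$.

Let $V'\subset\C^n$ be the span of $e_1,\dots,e_{n-1}$, and apply the factors from right to left. The factor $r^t_{\ta_j0}(n-u_j-\tu_j)=1-Q_{\ta_j0}$ finds its site in the state $e_1$, and therefore sends the matrix space into $V'$. We have $Q(e_1\ot V')=0$ and $A(v)(V'\ot\eta)\subset V'\ot M^0$. So from then on the matrix space stays in $V'$ and the sites $a_i$ stay in the state $e_1$, until $Q_{a_j0}$ gives zero. This proves the claim. The $\beta^{(l)}$ with $l\le n-2$ are regular at $\eps=0$, so all the limits $\Phi_0^{(l)}$ exist.

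\emph{Step 2: the limit is an eigenvector of the $\gl_n$-chain.} Use \eqref{off} for $l=n-1$ and small $\eps\ne0$. At this level $W$ is one-dimensional and the factors $\cR$ cancel in pairs. So the vectors on the right are $\Phi_\eps^{(n-1)}$ with one factor replaced by $b(v)$, and they are bounded by Step 1. We show that their coefficients tend to zero. By \eqref{Theta},
\[
2y\,\Theta_{n-1}(v)=h_1(y)\La^+(y;\bm\xi)+h_2(y)\La^-(y;\bm\xi)\Gamma(v).
\]
At $\eps=0$ we have $\Gamma(v)=\La^+(y;\bm s)/\La^-(y;\bm s)$, and hence
\begin{equation}\label{Th0}
2y\,\Theta_{n-1}(v)=\La^+(y;\bm s)\,h(y),\qquad h=h_1+h_2 .
\end{equation}
The residue at $y=p_j$ therefore tends to a multiple of the residue of $h$, which is zero by \eqref{Lares} and \eqref{BE1}. At $y=\xi_j$ the product of the two factors of \eqref{Gamma} with $z=u_j,w_j$ tends to $(2s_j-1)/((2s_j+1)(\delta_j-1))$. So the residue of $2y\,\Theta_{n-1}$ at $\xi_j$ tends to
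\[
\frac{2s_j-1}{2s_j}\,\La^-_j(\bm s)\Big(h_1(-s_j)-\frac{h_2(-s_j)}{\delta_j-1}\Big),
\]
which is zero by \eqref{delta}.

Thus $\Phi_0^{(n-1)}$ satisfies \eqref{eig}. By continuity, the corner of $X^{(l)}$ still acts on $\Phi_0^{(l+1)}$ by its vacuum eigenvalue. The induction in the proof of Theorem \ref{T:gl} can therefore be continued at $\eps=0$, and it gives $\tr A'(v)\Phi^{(1)}_0=\La^{(1)}(v)\Phi^{(1)}_0$.

\emph{Step 3: $\La$ has zero residue at $u_j$.} We need the relation
\begin{equation}\label{ff}
f_1(y)f_1(-y)=f_2(y)f_2(-y),
\end{equation}
known from \cite{MoRa}. To prove it, form $X^{(n-1)}$ with $m=0$ and let $\nu_1(y),\nu_2(y)$ be its diagonal vacuum eigenvalues at $y+\frac12$. By Lemma \ref{L:step}, $f_1=(2y+1)\nu_1$ and $f_2=\nu_1+2y\nu_2$. Apply \eqref{entries} with $(i,j,k,l)=(2,1,1,2)$ and spectral parameters $\frac12+y$, $\frac12-y$ to the vacuum. The terms $s_{21}s_{12}$ cancel, leaving
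\[
2y\big(\nu_1(y)\nu_1(-y)-\nu_2(y)\nu_2(-y)\big)=\nu_1(y)\nu_2(-y)-\nu_1(-y)\nu_2(y).
\]
This is \eqref{ff}. It follows that $f_1(-y)h(y)=-f_2(y)h(-y)$.

By \eqref{La} and \eqref{Th0}, up to terms regular at $y=s_j$,
\[
4y^2\La(v)=(2y-1)\La^+(y;\bm s)h(y)-(2y+1)\La^-(y;\bm s)h(-y).
\]
By \eqref{Lares}, the residue at $s_j$ is a multiple of
\[
\La_j^+(\bm s)h(s_j)+\La^-_j(\bm s)h(-s_j)
=\frac{h(-s_j)}{f_1(-s_j)}\big(f_1(-s_j)\La^-_j(\bm s)-f_2(s_j)\La^+_j(\bm s)\big).
\]
Here $f_1(-s_j)\ne0$ by (R4), and the right side vanishes by \eqref{BE2}. Corollary \ref{C:top} completes the proof.
\end{proof}

\end{document}
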